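\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{proA}{Proposition A}
\newtheorem*{proB}{Proposition B}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sn}{\mathbb S^{2n+1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\jy}{\langle y\rangle}
\allowdisplaybreaks

\begin{document}
\title{Infinitely many sign-changing solutions for the CR Yamabe equation on closed manifolds without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study sign-changing solutions of the CR Yamabe equation
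\[
-\Big(2+\frac2n\Big)\Delta_bu+Ru=|u|^{\frac4{Q-2}}u\quad\text{in }M,
\]
where $M$ is a closed strictly pseudoconvex CR manifold of dimension $2n+1$ and $Q=2n+2$. On the sphere, infinitely many such solutions are known to arise from symmetry. We obtain infinitely many, with no symmetry or genericity assumption, when the CR Yamabe constant is positive and smaller than that of the sphere, and either $n\le3$ or $M$ is spherical. In particular, they exist on every embeddable CR three-manifold with positive CR Yamabe constant. The proof rests on a logarithmic gain in the interaction of many bubbles lying on one curve.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} CR Yamabe equation, sign-changing solutions, critical nonlinearity, logarithmic interaction, homogeneous dimension.

\section{Introduction}

In this paper, we look for sign-changing solutions of the degenerate elliptic critical equation
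\begin{equation}\label{eq}
Lu:=-\Big(2+\frac2n\Big)\Delta_bu+Ru=|u|^{p-1}u\quad\text{in }M,\qquad p=\frac{Q+2}{Q-2}=1+\frac2n .
\end{equation}
Here $(M,\theta)$ is a closed connected strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\ge3$, $\Delta_b$ is the sub-Laplacian, $R$ is the Webster scalar curvature, and $Q=2n+2$ is the homogeneous dimension. By a solution we mean a continuous weak solution. With $dV=\theta\wedge d\theta^n$, the energy and the CR Yamabe constant are
\[
J(u)=\frac12\int_MuLu\,dV-\frac1{p+1}\int_M|u|^{p+1}dV,\qquad
Y(M)=\inf_{u\ne0}\frac{\int_MuLu\,dV}{\|u\|_{p+1}^2}.
\]
If $\hat\theta=\Lambda^{2/n}\theta$, then $L(\Lambda u)=\Lambda^pL_{\hat\theta}u$. Hence the problem depends only on the CR structure. We assume $Y(M)>0$ throughout, and we write $\sigma=Y(\Sn)^{Q/2}/Q$ for the energy of one bubble. The manifold is called spherical if it is locally CR equivalent to $\Sn$.

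Positive solutions of \eqref{eq} correspond to contact forms of constant Webster curvature. They always exist, by the work of Jerison and Lee \cite{JL1,JL2,JL3}, Gamara \cite{Ga}, and Gamara and Yacoub \cite{GY}. For minimizers, the following is known (see also \cite{Ch}).

\begin{proA}
If $Y(M)<Y(\Sn)$, then $Y(M)$ is attained by a smooth positive function \cite{JL1}. If $Y(M)>0$ and $M$ is not CR equivalent to $\Sn$, this strict inequality holds in each of the following cases:
\begin{enumerate}
\item $n=1$ and $M$ is embeddable \cite{CMY,Ta};
\item $n\ge2$ and $M$ is not spherical \cite{JL3};
\item $n\ge3$ and $M$ is spherical, by the positive mass theorem of \cite{CCY}.
\end{enumerate}
\end{proA}

Much less is known about solutions that change sign. Adapting an argument of Ding \cite{Di}, Maalaoui and Martino \cite{MM} proved:

\begin{proB}
On the standard CR sphere $\Sn$, equation \eqref{eq} has infinitely many sign-changing solutions.
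\end{proB}

Further families on the sphere and on the Heisenberg group were found in \cite{MMT,Kr}. These works use a group of symmetries to restore compactness, as does the Riemannian multiplicity theorem of Clapp and Fern\'andez \cite{CF}. Another approach is to minimize the second eigenvalue in the conformal class \cite{AH}. It aims at a single nodal solution, and in low dimensions the minimizer need not exist \cite{PV}. To our knowledge, it has remained open whether \eqref{eq} has infinitely many sign-changing solutions when $M$ has no symmetry.

We answer this question under the following condition:
\begin{enumerate}[(A)]
\item Either $Y(M)<Y(\Sn)$, or \eqref{eq} has a positive solution $v$ for which $L-pv^{p-1}$ has trivial kernel.
\end{enumerate}
Our main results are the following.

\begin{Thm}\label{thm1}
Let $Y(M)>0$ and assume (A). If $n\le3$, or if $M$ is spherical, then there exist sign-changing solutions $u_j$ of \eqref{eq}, integers $\ell_j\ge1$ and a positive solution $v_*$ such that
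\[
0<J(u_j)-J(v_*)-\ell_j\sigma\to0,\qquad u_j\to v_*\ \text{in }L^1(M),\qquad \min_Mu_j\to-\infty .
\]
In particular, the energies of sign-changing solutions take infinitely many values.
\end{Thm}

\begin{Thm}\label{thm2}
Let $Y(M)>0$. Then \eqref{eq} has infinitely many sign-changing solutions in each of the following cases:
\begin{enumerate}
\item $\dim M=3$ and $M$ is embeddable;
\item $\dim M=5$ and $M$ is not spherical;
\item $\dim M=7$;
\item $\dim M\ge9$ and $M$ is spherical.
\end{enumerate}
\end{Thm}

We do not treat non-spherical manifolds of dimension at least $9$, or manifolds other than $\Sn$ on which (A) fails. Nor do we prove that $\ell_j\to\infty$.

A related work is the paper of Chen, Liao and Zhang \cite{CLZ} on critical Baouendi--Grushin equations with a logarithmic perturbation. Their borderline case is $Q=4$. It includes the sub-Laplacian of $\mathbb H^1$ acting on functions of $(|z|,t)$, with the same extremal function as ours. Our argument resembles theirs in two respects. First, a logarithmic factor that can be made arbitrarily large overcomes all competing terms of the same order in a min-max level, and their exact values are not needed. Second, a Palais--Smale sequence need not converge: its weak limit is a new solution as soon as bubbles alone cannot account for the level.

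Equation \eqref{eq} contains no logarithm, but one arises as follows. We subtract $k$ bubbles from a positive solution. Suppose that they lie on a curve and have equal weights with sum $\tau$. Each bubble raises the energy in proportion to its weight, while their interaction lowers it by at least $c\tau^2\log k$. This is a borderline effect when $Q=4$, because a curve transverse to the contact distribution then has Hausdorff dimension $Q-2$. The net gain of energy is thus at most $C/\log k$. A Borsuk--Ulam argument shows that the corresponding min-max gain is positive. Some bubbles may be lost in the limit, but each takes away exactly $\sigma$, so the small positive gain survives.

Other ingredients also have precedents. A ring of negative bubbles on a positive solution appears, for the round sphere, in \cite{dPMPP}. The number of bubbles serves as a large parameter in \cite{BC,Ga,WY}. The Borsuk--Ulam argument on a product of spheres indexed by a binary tree comes from Gromov's waist theorem \cite{Gr}. Analyticity is used to handle degenerate Yamabe solutions in \cite{Br}.

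\section{Preliminaries}\label{S2}

\noindent{\bf Notations:} The positive constants $C,c$ may depend on $(M,\theta)$ and on the objects fixed in this section, but never on the number of bubbles. We write $a\simeq b$ if $cb\le a\le Cb$, and we put $f(s)=|s|^{p-1}s$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

Let $d$ be the Carnot--Carath\'eodory distance, and let $d_g$ be the distance of a fixed Riemannian metric $g$. Then $|B(x,r)|\le Cr^Q$ for the $d$-balls, and $d^2\le Cd_g$. Since $Y(M)>0$, the inverse $G=L^{-1}$ exists. Its kernel satisfies (cf. \cite{FS,SC})
\begin{equation}\label{green}
|G(x,x')|\le Cd(x,x')^{-2n},\qquad |\nabla_{b,x}G(x,x')|\le Cd(x,x')^{-2n-1}.
\end{equation}
In particular, $G$ is compact on $C(M)$ and on $L^1(M)$. We set
\[
\cG h(x)=\int_Md(x,x')^{-2n}|h(x')|\,dV(x'),\qquad \|h\|_*=\sup_M\cG h .
\]
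For $\varrho=\mu+d(\cdot,\xi)$ and $0<a<2n$, a dyadic decomposition gives
\begin{equation}\label{conv}
\cG(\varrho^{-a-2})\le C_a\varrho^{-a},\qquad \|h\|_*\le C\|h\|_\infty^{1-2/Q}\|h\|_1^{2/Q}.
\end{equation}

\subsection{Energy functional near the positive solutions}
Given a finite-dimensional space $E\subset C^\infty(M)$, put $E_v=\{e\in E:\int ev\,dV=0\}$. Let $\Pi$ and $\Pi_v$ be the $L^2$-projections onto $E$ and $E_v$.

\begin{Lem}\label{back}
Assume (A). There are such a space $E$, numbers $J_0$ and $\kappa>0$, and a compact finite-dimensional manifold $\cN\subset C(M)$ of positive functions, possibly with boundary, such that for all $v\in\cN$:
\begin{enumerate}[$(a)$]
\item $E_v$ is a hyperplane of $E$, $e_v:=Lv-v^p\in E_v$, and $\Pi_v:T_v\cN\to E_v$ is an isomorphism;
\item if $\phi\in C(M)$, $L\phi-pv^{p-1}\phi\in E_v$ and $\Pi_v\phi=0$, then $\phi=0$;
\item $J(v)\ge J_0$, with equality if and only if $v$ solves \eqref{eq}.
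\end{enumerate}
Moreover, $J=J_0+\kappa$ on $\partial\cN$, and $J(v_0)=J_0$ for some $v_0\in\cN$.
\end{Lem}
\begin{proof}
If $v_0$ is a nondegenerate positive solution, take $E=\R v_0$, $\cN=\{v_0\}$, $J_0=J(v_0)$ and $\kappa=1$.

Now let $Y(M)<Y(\Sn)$ and $J_0=Y(M)^{Q/2}/Q$. The set $\mathcal K$ of positive solutions with energy $J_0$ is nonempty by Proposition A, and compact in $C(M)$ by Lemma \ref{cpt} below. Let $E$ be the sum of the eigenspaces of $L$ with eigenvalues at most $1+p\max_{v\in\mathcal K}\|v\|_\infty^{p-1}$. It contains the positive first eigenfunction, so $E_v$ is a hyperplane whenever $v>0$.

Let $\mathcal B$ be the set of positive $v\in C(M)$ with $Lv-v^p\in E_v$. On $\mathcal B$ we have $\int vLv=\int v^{p+1}$. Hence $J(v)=\frac1Q\int v^{p+1}\ge J_0$, with equality exactly on $\mathcal K$.

Let $v\in\mathcal B$ be close to $\mathcal K$, and let $\mathfrak q$ be the bilinear form of $L-pv^{p-1}$. Then $\mathfrak q(v,v)<0$, and $\mathfrak q$ is positive definite on $E^\perp$. A function $\phi$ as in $(b)$ has the form $sv+w$ with $w\perp E$. Since $w-sv\perp E_v$, we get
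\[
0=\mathfrak q(\phi,w-sv)=\mathfrak q(w,w)-s^2\mathfrak q(v,v).
\]
This proves $(b)$.

The set $\mathcal B$ is described by the zeros of the real analytic map
\[
(v,e)\mapsto\Big(v-G(v^p+e),\ \int ev\Big),\qquad v>0,\quad e\in E.
\]
Take its derivative at $(v,0)$, $v\in\mathcal K$, and append the map $\phi\mapsto\Pi_v\phi$. The result is Fredholm of index zero and injective by $(b)$, hence bijective. Therefore, near $\mathcal K$, the set $\mathcal B$ is an analytic manifold on which $(a)$ holds.

Take a small compact neighbourhood $\cN'$ of $\mathcal K$ in $\mathcal B$. The analytic function $J|_{\mathcal B}$ has only finitely many critical values on $\cN'$ (cf. \cite{SS}). Choose $\kappa$ so that none of them lies in $(J_0,J_0+\kappa]$ and $J>J_0+\kappa$ on the frontier of $\cN'$. Then $\cN=\cN'\cap\{J\le J_0+\kappa\}$ has all the required properties.
\end{proof}

\subsection{The linearized equation on the Heisenberg group}
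For $y=(z,t)\in\Hn$, put $\delta_\mu y=(\mu z,\mu^2t)$, $|y|=(|z|^4+t^2)^{1/4}$ and $\jy=1+|y|$. Let $L_0$ be the operator $L$ of the standard contact form on $\Hn$. Its fundamental solution $\Gamma$ is a multiple of $|y|^{-2n}$. The extremal function of \cite{JL2},
\[
U(y)=c_n\,|t+i(1+|z|^2)|^{-n}\simeq\jy^{-2n},
\]
satisfies $L_0U=U^p$ and $\int U^{p+1}=Q\sigma$. With $\mathbf e_l$ the coordinate vectors, define
\[
Z_0=\partial_\mu\big|_{\mu=1}\mu^{-n}U(\delta_{1/\mu}y),\qquad Z_l=\partial_s\big|_{s=0}U\big((s\mathbf e_l)^{-1}y\big),\quad 1\le l\le 2n+1 .
\]
By Malchiodi and Uguzzoni \cite{MU}, these functions span the finite-energy solutions of $L_0\psi=pU^{p-1}\psi$. Put $\beta=\int U^p$. Differentiating this integral along dilations and translations gives
\begin{equation}\label{beta}
\int pU^{p-1}Z_0=n\beta,\qquad\int pU^{p-1}Z_l=0\quad(l\ge1).
\end{equation}
By parity and $U(n)$-invariance, suitable multiples $Z_l^*$ of $\chi(|y|)Z_l$ satisfy $\int Z_l^*Z_m=\delta_{lm}$.

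We write $\psi\in\cS^{-a}$ if $\psi$ is smooth and, for every $j\ge0$, its left-invariant horizontal derivatives of order $j$ are $O(\jy^{-a-j})$. Thus $U,Z_l\in\cS^{-2n}$.

\begin{Lem}\label{lin}
Let $0<a<2n$ and $h\in\cS^{-a-2}$. The system
\[
L_0\psi-pU^{p-1}\psi=h+\sum_lc_lZ_l^*,\qquad\int Z_l^*\psi=0\quad(0\le l\le2n+1)
\]
has exactly one solution $(\psi,c)$ with $\psi$ continuous and $|\psi|\le C\jy^{-a}$. Moreover, $\psi\in\cS^{-a}$ and $c_l=-\int hZ_l$.
\end{Lem}
\begin{proof}
Interior estimates on dyadic shells show that any such $\psi$ lies in $\cS^{-a}$. Testing with $Z_l$ then gives the formula for $c_l$.

If $h=0$, then $c=0$, and $\psi=\Gamma*(pU^{p-1}\psi)$ by the maximum principle. Since $U^{p-1}\simeq\jy^{-4}$, iteration gives $\psi\in\cS^{-2n}$. So $\psi$ has finite energy and is a combination of the $Z_l$. The constraints force $\psi=0$.

The operator $\psi\mapsto\Gamma*(pU^{p-1}\psi)$ is compact on the continuous functions with norm $\sup\jy^a|\psi|$. Existence therefore follows from the Fredholm alternative.
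\end{proof}

Apply the lemma with $h=pU^{p-1}$ and $a=1$, use \eqref{beta}, and add a multiple of $Z_0$. We obtain a $U(n)$-invariant function $\psi\in\cS^{-1}$, fixed from now on, such that
\begin{equation}\label{psi}
L_0\psi=pU^{p-1}(1+\psi)-n\beta Z_0^*,\qquad\int Z_l^*(1+\psi)=0\quad\text{for all }l .
\end{equation}

\subsection{Basic estimates for the rescaled extremal function}
We fix contact forms $\theta_\xi=\Lambda_\xi^{2/n}\theta$, depending smoothly on $\xi\in M$, with $\Lambda_\xi(\xi)=1$. If $M$ is spherical, we require $\theta_\xi$ to be flat near $\xi$. Otherwise we require its Webster scalar curvature to vanish at $\xi$. Such forms exist by Lemma \ref{forms} below.

Let $\Psi_\xi:\{|y|<3r_0\}\to M$ be the pseudohermitian normal coordinates of $\theta_\xi$ at $\xi$ \cite[Section 2]{JL3}. They depend on a unitary frame at $\xi$, which we choose locally smoothly. A change of frame rotates $z$. These coordinates are defined by an ordinary differential equation for the Webster connection. Hence they are natural, they depend smoothly on the structure and on the centre, and on $\Hn$ they are the left translations. We have $d(\xi,\Psi_\xi(y))\simeq|y|$.

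Let $L_{\mu,\xi}$ be the operator $\mu^2L_{\theta_\xi}$ written in the variable $y=\delta_{1/\mu}\Psi_\xi^{-1}(x)$. In the spherical case, $L_{\mu,\xi}=L_0$. In general, by \cite[Proposition 2.5]{JL3}, the contact form, the coframe and the connection forms agree with those of $\Hn$ up to terms of relative weight two. Those terms are universal linear expressions in the curvature tensor and the torsion at $\xi$. Taylor's formula therefore gives, for $m\ge2$, $w\in\cS^{-a}$ and $|y|\le2r_0/\mu$,
\begin{equation}\label{taylor}
L_{\mu,\xi}w=L_0w+\sum_{j=2}^{m-1}\mu^j\cL_jw+O\big(\mu^m\jy^{m-2-a}\big).
\end{equation}
Here $\cL_j$ has polynomial coefficients, depends smoothly on $\xi$, and is homogeneous of degree $j-2$. So it maps $\cS^{-a}$ to $\cS^{j-2-a}$, and it has parity $(-1)^j$ under $z\mapsto-z$. The operator $\cL_2$ is linear in the curvature and torsion at $\xi$.

If $n=1$ or $M$ is spherical, put $\hat U=U$. In the remaining cases $n\in\{2,3\}$, put $\hat U=U+\sum_{j=2}^n\mu^jU_j$, where $U_j\in\cS^{j-2n}$ is given by Lemma \ref{lin}:
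\[
L_0U_j-pU^{p-1}U_j=-\cL_jU+\sum_lb_{jl}Z_l^*,\qquad b_{jl}=\int Z_l\,\cL_jU .
\]
We claim that
\begin{equation}\label{vanish}
b_{2l}=0\quad\text{for all }l,\qquad b_{30}=0\quad\text{if }n=3.
\end{equation}
Parity gives $b_{30}=0$, and $b_{2l}=0$ for $1\le l\le2n$. For $l=0$ and $l=2n+1$, the function $Z_l$ is $U(n)$-invariant. So $b_{2l}$ is a linear function of the curvature and torsion that does not depend on the frame. Averaging over frames replaces the torsion by zero and the curvature tensor by a multiple of the scalar curvature at $\xi$, which is also zero. This proves \eqref{vanish}.

Put $q=\mu^n$, which we call the weight of the bubble, and $\varrho=\mu+d(\cdot,\xi)$. Define
\begin{gather*}
W=q^{-1}\Lambda_\xi\,\chi(\mu|y|/r_0)\,\hat U(y),\qquad \zeta_l=\mu^{-2}\Lambda_\xi^pZ_l^*(y),\\
K(\xi,x)=1+c_n\Lambda_\xi(x)\,\chi\big(|\Psi_\xi^{-1}x|/r_0\big)\,|\Psi_\xi^{-1}x|^{-2n}.
\end{gather*}
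The functions $W$ and $K$, and the span of the $\zeta_l$, do not depend on the frame. We have $K\simeq d^{-2n}$ and $|\nabla_{b,x}K|\le Cd^{-2n-1}$.

Finally, let $\partial_0=\mu\partial_\mu$. For $1\le m\le 2n+1$, let $\partial_m$ be the derivative at $s=0$ along the curve of centres $\xi_s=\Psi_\xi(\delta_\mu(s\mathbf e_m))$.

\begin{Lem}\label{bubble}
Let $n\le3$ or let $M$ be spherical. For $r_0$ and $\mu$ small, we have:
\begin{enumerate}[$(a)$]
\item $0\le W\le Cq\varrho^{-2n}$, and $W\ge cq\varrho^{-2n}$ where $\mu|y|\le r_0$;
\item $|W-qK(\xi,\cdot)|\le Cq(\mu^2d^{-2n-2}+d^{2-2n})$ where $d=d(\cdot,\xi)\ge\mu$;
\item $LW=W^p+\sum_{l\ge1}b_l\zeta_l+O(q\varrho^{-n-1})$, with $|b_l|\le C$;
\item $\int|\partial_m\zeta_l|\,dV\le Cq^2$, and $q^{-1}\int\zeta_l\,\partial_mW\,dV\to\delta_{lm}$ as $\mu\to0$, uniformly in $\xi$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $|\hat U-U|\le C\mu^2\jy^2U$, and $U=c_n|y|^{-2n}(1+O(|y|^{-2}))$ at infinity. These give $(a)$ and $(b)$.

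Where $\mu|y|\ge r_0$, both $LW$ and $W^p$ are $O(q)$. Elsewhere
\[
LW-W^p=\Lambda_\xi^p\mu^{-n-2}(L_{\mu,\xi}\hat U-\hat U^p),
\]
which vanishes in the spherical case. If $n\le3$, apply \eqref{taylor} to $U$ with $m=n+1$ and to $U_j$ with $m=2$. This yields
\[
L_{\mu,\xi}\hat U-\hat U^p=\sum_{j=2}^n\sum_l\mu^jb_{jl}Z_l^*+O\big(\mu^{n+1}\jy^{-n-1}+\mu^4\jy^{2-2n}\big).
\]
The ratio of the second error term to the first is $(\mu\jy)^{3-n}\le C$. Now $(c)$ follows from \eqref{vanish}.

For $(d)$, the case $m=0$ is a direct computation. For $m\ge1$, write the CR structure and the form $\mu^{-2}\theta_{\xi_s}$ in the variable $y$ attached to $(\mu,\xi)$. As $\mu\to0$, they converge to the standard ones on $\Hn$, smoothly in $(s,y)$ on compact sets. So do their normal coordinates at $s\mathbf e_m$. Hence the variable attached to $(\mu,\xi_s)$ converges to $(s\mathbf e_m)^{-1}y$ in $C^1$ with respect to $(s,y)$. It follows that $q\,\partial_mW\to Z_m$ on the support of $\zeta_l$, and that $|\partial_m\zeta_l|\le C\mu^{-2}$. Since $\mu^{Q-2}=q^2$, we obtain $(d)$.
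\end{proof}

\section{$\tau\to0$: Reduction for an arbitrary number of bubbles}\label{S3}

In this section, we reduce \eqref{eq} to a finite-dimensional problem, with estimates that do not depend on the number $k$ of bubbles.

Let $v_->0$ and $v_+$ be the minimum and maximum of $v(x)$ over $v\in\cN$ and $x\in M$. Put $B=2v_+$. A configuration $\pp=(v,q,\xi)$ consists of $v\in\cN$, weights $q_i=\mu_i^n>0$ and distinct points $\xi_i\in M$, $1\le i\le k$. We set
\[
\tau=\sum_iq_i,\qquad\Phi_i=\sum_{j\ne i}q_jK(\xi_j,\xi_i),\qquad a_i=v(\xi_i)-\Phi_i,
\]
\[
H(\pp)=\max\Big\{\frac{\Phi_1}B,\dots,\frac{\Phi_k}B,\frac\tau{\tau_0}\Big\},\qquad\cA_k=\{\pp:H(\pp)<5\}.
\]
The small constant $\tau_0$ will be fixed independently of $k$. The symbol $o(1)$ denotes a quantity bounded by $\varepsilon(\tau)$, where $\varepsilon$ is nondecreasing, $\varepsilon(0^+)=0$, and $\varepsilon$ is independent of $k$, $\tau_0$ and $\pp\in\cA_k$. An index $i$ on $W,\zeta_l,\varrho,y,\Lambda$ refers to the pair $(\mu_i,\xi_i)$.

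\subsection{Estimates of the error term}
The bound $\Phi_i<5B$ gives $\mu_j\le Cd(\xi_i,\xi_j)^2$ for $i\ne j$. So there is $c_0>0$ such that the radii $r_i=c_0\sqrt{\mu_i}$ satisfy $d(\xi_i,\xi_j)\ge4\max(r_i,r_j)$. Put
\[
D_i=B(\xi_i,r_i),\qquad\omega_i=\mathbf 1_{D_i}\,\mu_i^{1/2}\varrho_i^{-5/2},\qquad\omega=\sum_i\omega_i .
\]
On $D_i$ we have $\omega_i\simeq\mu_i^{-2}\langle y_i\rangle^{-5/2}$, and therefore
\begin{equation}\label{onD}
W_i\ge c,\qquad W_i^{p-1}\le C\langle y_i\rangle^{-3/2}\omega_i,\qquad|\zeta_{il}|\le C\omega_i,\qquad1=o(1)\,\omega_i .
\end{equation}
At a point $x$, the symbol $\sum'$ denotes the sum over the indices $j$ with $x\notin D_j$.

\begin{Lem}\label{sums}
We have $\sum'q_j\varrho_j^{-2n}\le C$, and $\sum'q_j\varrho_j^{-a}=o(1)$ for fixed $0\le a<2n$. Moreover,
\begin{equation}\label{Gomega}
\cG\omega\le C\sum_i\mathbf 1_{D_i}(\mu_i/\varrho_i)^{1/2}+o(1),\qquad\Big\|\sum_iq_i\varrho_i^{-n-1}\Big\|_*=o(1).
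\end{equation}
\end{Lem}
\begin{proof}
Let $\xi_i$ be a centre nearest to $x$. If $x$ lies in one of the balls, this is the centre of that ball. For $j\ne i$ we have $d(x,\xi_j)\ge d(\xi_i,\xi_j)/2$, so these terms add up to at most $C\Phi_i$. If $x\notin D_i$, then also $q_i\varrho_i^{-2n}\le C$. This is the first bound. H\"older's inequality then gives $\sum'q_j\varrho_j^{-a}\le C\tau^{1-a/(2n)}$.

By \eqref{conv}, $\cG\omega_i\le C(\mu_i/\varrho_i)^{1/2}$. We also have $\int\omega_i\le C\mu_i^{1/4}q_i$. Use the first bound on $B(\xi_i,2r_i)\setminus D_i$ and the second outside $B(\xi_i,2r_i)$. This gives $\cG\omega_i\le C\mu_i^{1/4}q_i\varrho_i^{-2n}$ off $D_i$, and summation proves the estimate for $\cG\omega$.

Finally, \eqref{conv} with $a=n-\frac12$ gives $\cG(q_i\varrho_i^{-n-1})\le Cq_i\varrho_i^{1/2-n}$. The term with $x\in D_i$, if there is one, is at most $C\mu_i^{1/2}$. The others add up to $o(1)$.
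\end{proof}

Let $\psi_i=\Lambda_i\,\chi(\sqrt{\mu_i}\,|y_i|/c_1)\,\psi(y_i)$, with $c_1$ so small that $\psi_i$ is supported in $D_i$. Our approximate solution is
\[
u_0=v-\sum_iW_i+\sum_ia_i\psi_i .
\]
By Lemmas \ref{bubble} and \ref{sums},
\begin{equation}\label{shape}
|u_0+W_i|\le C\ \text{ on }D_i,\qquad|u_0|\le C\ \text{ off }\bigcup_iD_i,\qquad\|u_0-v\|_1\le C\tau .
\end{equation}
We also put $T_{il}(\phi)=q_i^{-2}\int\zeta_{il}\phi\,dV$.

\begin{Lem}\label{error}
We have $\Pi_vu_0=o(1)$, $T_{il}(u_0+W_i)=o(1)$, and
\[
Lu_0-f(u_0)=e_v-\sum_i\Big(n\beta a_i\zeta_{i0}+\sum_{l\ge1}b_{il}\zeta_{il}\Big)+h_0,\qquad\|h_0\|_*=o(1).
\]
\end{Lem}
\begin{proof}
The first claim follows from \eqref{shape} and $\Pi_vv=0$.

Fix $\rho>1$, and let $x$ satisfy $|y_i|\le\rho$. For $j\ne i$ we have $d(x,\xi_j)\ge c\max(\sqrt{\mu_i},\sqrt{\mu_j})$. Hence Lemma \ref{bubble}$(b)$ and the gradient bound for $K$ give
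\[
|W_j(x)-q_jK(\xi_j,\xi_i)|\le C(\mu_j+\rho\sqrt{\mu_i})\,q_j\varrho_j^{-2n}+Cq_j\varrho_j^{2-2n}.
\]
Sum over $j$ with Lemma \ref{sums}, and use the equicontinuity of $\cN$. We find
\begin{equation}\label{core}
w_i:=u_0+W_i=a_i(1+\psi(y_i))+o(1)\qquad\text{on }\{|y_i|\le\rho\}.
\end{equation}
Together with \eqref{psi}, this gives $T_{il}(w_i)=o(1)$.

By Lemma \ref{bubble}$(c)$ and \eqref{Gomega}, it remains to show that $\|h_1\|_*=o(1)$, where
\[
h_1=f(v)-\sum_jW_j^p-f(u_0)+\sum_ja_j(L\psi_j+n\beta\zeta_{j0}).
\]
Off the balls, $|h_1|\le C\sum_jW_j\le C$. This part has $L^1$-norm at most $C\tau$, so its $*$-norm is $o(1)$ by \eqref{conv}.

On $D_i$, the terms $f(v)$ and $\sum_{j\ne i}W_j^p$ are bounded, hence $o(1)\omega_i$. Since $|w_i|\le C\le C'W_i$, we have
\[
f(u_0)=-W_i^p+pW_i^{p-1}w_i+O(W_i^{p-2}).
\]
The cut-off in $\psi_i$ acts only where $|y_i|\simeq\mu_i^{-1/2}$, and $\psi\in\cS^{-1}$. So \eqref{psi} and \eqref{taylor} give
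\[
L\psi_i+n\beta\zeta_{i0}=\Lambda_i^p\mu_i^{-2}\,pU^{p-1}(1+\psi)(y_i)+o(1)\omega_i .
\]
Thus, on $D_i$,
\[
h_1=a_i\Lambda_i^p\mu_i^{-2}\,pU^{p-1}(1+\psi)(y_i)-pW_i^{p-1}w_i+O(W_i^{p-2})+o(1)\omega_i .
\]
Where $|y_i|\le\rho$, the right-hand side is $o(1)\omega_i$, by \eqref{core} and because $1/W_i=o(1)$ there. Where $|y_i|>\rho$, its first three terms are at most $C\rho^{-3/2}\omega_i$, by \eqref{onD}. As $\rho$ is arbitrary, $|h_1|\le o(1)\omega_i$ on $D_i$. We conclude with $\|\omega\|_*\le C$.
\end{proof}

\subsection{The projected problem}

\begin{Lem}\label{apriori}
Let $\tau_0$ be small and $\pp\in\cA_k$. If $\phi\in C(M)$, $h\in L^\infty(M)$, $e\in E_v$ and
\[
L\phi-f'(u_0)\phi=h+e+\sum_{i,l}c_{il}\zeta_{il},
\]
then
\[
\|\phi\|_\infty+|e|+\max|c_{il}|\le C\big(\|h\|_*+|\Pi_v\phi|+\max|T_{il}(\phi)|\big).
\]
Moreover, there is exactly one solution $(\phi,e,c)$ with prescribed $h$, $\Pi_v\phi$ and $T_{il}(\phi)$.
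\end{Lem}
\begin{proof}
The last statement follows from the estimate and the Fredholm alternative. Suppose that the estimate fails along a sequence with $\tau\to0$, in which $k$ may vary. Normalize the left-hand side to be $1$, so that the bracket on the right tends to $0$. We may assume that $v$ and $e$ converge.

Write $f'(u_0)-f'(v)=V_1+V_2$, where $V_1$ is the restriction to $\bigcup D_i$. Then $|V_1|\le C\omega$. By \eqref{shape}, $V_2$ is bounded and tends to $0$ in $L^1$, so $\|V_2\|_*\to0$. Hence $\phi-\phi^0-\phi^1\to0$ uniformly, where
\[
\phi^0=G\big(f'(v)\phi+e\big),\qquad\phi^1=G\Big(V_1\phi+\sum c_{il}\zeta_{il}\Big),\qquad|\phi^1|\le C\cG\omega .
\]
By \eqref{Gomega}, $\phi^1\to0$ in $L^1$. By \eqref{green}, a subsequence of $\phi^0$ converges uniformly. Its limit satisfies the hypotheses of Lemma \ref{back}$(b)$, so $\phi^0\to0$ and $e\to0$. Consequently,
\begin{equation}\label{decay}
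|\phi|\le C\sum_i\mathbf 1_{D_i}(\mu_i/\varrho_i)^{1/2}+\eta,\qquad\text{with constants }\eta\to0 .
\end{equation}
So there are a fixed $\rho$ and, for each term of the sequence, an index $i$ with
\begin{equation}\label{nonzero}
\sup_{|y_i|\le\rho}|\phi|+\max_l|c_{il}|\ge\tfrac13 .
\end{equation}

Split the integral for $\nabla_b\phi^1$ at distance $\mu_i$ from the point. This gives $|\nabla_b\phi^1|\le C/\mu_i$ on $D_i$. Hence $\phi/\Lambda_i$, as a function of $y_i$, converges locally uniformly along a subsequence. By \eqref{decay}, its limit $\phi_\infty$ is $O(\jy^{-1/2})$. In this variable, $\mu_i^2f'(u_0)\to pU^{p-1}$ locally uniformly. Also $\mu_i^2h\to0$ in $L^1_{\rm loc}$, because $\|h\|_*\to0$. With $c_l=\lim c_{il}$, we obtain
\[
L_0\phi_\infty-pU^{p-1}\phi_\infty=\sum_lc_lZ_l^*,\qquad\int Z_l^*\phi_\infty=0 .
\]
Lemma \ref{lin} gives $\phi_\infty=0$ and $c_l=0$, which contradicts \eqref{nonzero}.
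\end{proof}

\begin{Prop}\label{red}
For $\tau_0$ small, there is a $C^1$ map $\pp\mapsto u$ from $\cA_k$ to $C(M)$, invariant under relabelling of the bubbles, such that $\|u-u_0\|_\infty=o(1)$ and
\begin{equation}\label{proj}
Lu-f(u)=e+\sum_{i,l}c_{il}\zeta_{il},\qquad e\in E_v,\qquad\Pi_vu=0,\qquad T_{il}(u+W_i)=0 .
\end{equation}
The multipliers satisfy $e=e_v+o(1)$, $c_{i0}=-n\beta a_i+o(1)$ and $|c_{il}|\le C$. The function $F(\pp)=J(u)$ is of class $C^1$, and
\begin{equation}\label{grad}
\partial_{im}F=-q_i\sum_lc_{il}\big(\delta_{lm}+o(1)\big),\qquad|\nabla_vF|\ge c|e|,
\end{equation}
where $\partial_{im}$ is the derivative $\partial_m$ for the $i$-th bubble. In particular,
\begin{equation}\label{dq}
q_i\partial_{q_i}F=q_i\big(\beta a_i+o(1)\big).
\end{equation}
\end{Prop}
\begin{proof}
Put $N(\phi)=f(u_0+\phi)-f(u_0)-f'(u_0)\phi$. For $|s|\le\eta\le1$,
\[
|f'(u_0+s)-f'(u_0)|\le C\eta^{\min(1,p-1)}(1+\omega).
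\]
So $N$ maps the ball $\|\phi\|_\infty\le\eta$ into functions with finite $*$-norm, with Lipschitz constant $C\eta^{\min(1,p-1)}$. Fix $\eta$ small. By Lemmas \ref{error} and \ref{apriori} and the contraction principle, \eqref{proj} has a unique solution $u=u_0+\phi$ in this ball, and it satisfies the stated bounds. By uniqueness, $u$ does not depend on the frames or on the labels.

After applying $G$, system \eqref{proj} is of class $C^1$ in the unknowns and in $\pp$. Its linearization at $u$ is invertible, being a small perturbation of that in Lemma \ref{apriori}. The implicit function theorem shows that $u$, $e$ and $c_{il}$ are $C^1$ in $\pp$. For any variation of $\pp$ we then have
\[
\dot F=\int e\,\dot u+\sum_{j,l}c_{jl}\int\zeta_{jl}\,\dot u .
\]

First vary the $i$-th bubble only. Differentiating the constraints gives $\int e\dot u=0$, $\int\zeta_{jl}\dot u=0$ for $j\ne i$, and
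\[
\int\zeta_{il}\,\dot u=-\int\zeta_{il}\,\dot W_i-\int\dot\zeta_{il}\,(u+W_i).
\]
As $u+W_i$ is bounded on $D_i$, Lemma \ref{bubble}$(d)$ gives the first formula in \eqref{grad}. Formula \eqref{dq} is the case $m=0$, since $\partial_{i0}=nq_i\partial_{q_i}$.

Next vary $v$ only. Then $\int\zeta_{jl}\dot u=0$ for all $j$ and $l$. The constraint $\Pi_vu=0$ means $\Pi u=s\,\Pi v$, and $s=1+o(1)$ by \eqref{shape}. Since $\int ev=0$, we get $\dot F=s\int e\dot v$. Lemma \ref{back}$(a)$ completes the proof.
\end{proof}

Note that $u$ satisfies the first two bounds in \eqref{shape}, and that $\|u-v\|_1=o(1)$.

\subsection{The reduced energy and its Palais--Smale sequences}

\begin{Lem}\label{limit}
Fix $k$. Consider a sequence in $\cA_k$ along which $v$, $q_i$, $\xi_i$, the frames and the multipliers converge. Let $I$ be the set of indices with $q_i\to0$. Then a subsequence of $u$ converges in $L^1$ and almost everywhere to a continuous function $u_\infty$, and
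\begin{equation}\label{limeq}
Lu_\infty-f(u_\infty)=\lim\Big(e+\sum_{i\notin I}\sum_lc_{il}\zeta_{il}\Big),\qquad F\to J(u_\infty)+|I|\sigma .
\end{equation}
If $|I|=k$, then $u_\infty=\lim v$.
\end{Lem}
\begin{proof}
The functions $u$ are uniformly bounded off $\bigcup_{i\in I}D_i$. For $i\in I$ we have $|D_i|\to0$ and $u=-W_i+O(1)$ on $D_i$. Hence, for these indices,
\[
\int_{D_i}\big(|u|^p+|\zeta_{il}|\big)\to0,\qquad\int_{D_i}|u|^{p+1}\to Q\sigma,\qquad\int\zeta_{il}u=O(q_i)\to0 .
\]
In particular, $Lu$ is bounded in $L^1$, and the compactness of $G$ gives the convergence of $u$. The limit is bounded and, by dominated convergence, satisfies the equation in \eqref{limeq}. So it is continuous. The limit of $F$ follows from the identity
\[
J(u)=\frac12\int u\,(Lu-f(u))+\frac1Q\int|u|^{p+1},
\]
applied to $u$ and to $u_\infty$. If $|I|=k$, then $\tau\to0$, so $\|u-v\|_1\to0$.
\end{proof}

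We now put
\[
\cF=F-J_0-k\sigma,\qquad\mathcal P=\sum_iq_iv(\xi_i),\qquad\mathcal I=\sum_iq_i\Phi_i,\qquad\mathcal D=\sum_iq_i\partial_{q_i}.
\]
The path $(v,sq,\xi)$, $0<s\le1$, stays in $\cA_k$. Along it, $F\to J(v)+k\sigma$ as $s\to0$, by Lemma \ref{limit}. Summing \eqref{dq} over $i$ and integrating in $s$, we obtain
\begin{equation}\label{expand}
\mathcal D\cF=\beta(\mathcal P-\mathcal I)+o(1)\tau,\qquad\cF=J(v)-J_0+\beta\big(\mathcal P-\tfrac12\mathcal I\big)+o(1)\tau .
\end{equation}

At this point we fix $\tau_0$, so small that the following hold on $\cA_k$ for every $k$:
\begin{itemize}
\item the terms $o(1)$ in \eqref{dq} and \eqref{expand} are at most $\beta v_-/10$ in absolute value;
\item the matrices $(\delta_{lm}+o(1))$ in \eqref{grad} are within $1/2$ of the identity in norm;
\item $|\cF-(J(v)-J_0)|\le\kappa/4$;
\item $\int u\ge\frac12v_-|M|$, and $u\le-\frac12W_i$ on $\{|y_i|\le1\}$.
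\end{itemize}
From \eqref{expand} and \eqref{dq} we then get
\begin{gather}
\mathcal D\cF\le2\cF-2\big(J(v)-J_0\big)-\tfrac12\beta v_-\tau,\label{key1}\\
q_i\partial_{q_i}\cF<0\quad\text{whenever }\Phi_i\ge B.\label{key2}
\end{gather}
We give $\cA_k$ the product of a metric on $\cN$ and the metrics $(d\log q_i)^2+g$. The next result says that the weak limit of a Palais--Smale sequence keeps the excess energy, even if bubbles are lost.

\begin{Prop}\label{PS}
Suppose that $\cF\to\lambda>0$ and $|\nabla\cF|\to0$ along a sequence in $\cA_k$. Then \eqref{eq} has a sign-changing solution $u_\infty$ with
\[
J(u_\infty)=J_0+\ell\sigma+\lambda\qquad\text{for some }1\le\ell\le k .
\]
Moreover, $\min u_\infty\le-c/\lambda$, and there is $v\in\cN$ with $J(v)\le J_0+\lambda$ and $\|u_\infty-v\|_1\le\varepsilon(C\lambda)$.
\end{Prop}
\begin{proof}
Pass to a subsequence as in Lemma \ref{limit}. By \eqref{grad}, we have $e\to0$, and $c_{il}\to0$ for $i\notin I$. So $u_\infty$ solves \eqref{eq}, and $J(u_\infty)=J_0+(k-|I|)\sigma+\lambda$.

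If $|I|=k$, then $u_\infty\in\cN$ is a solution with energy $J_0+\lambda$. This contradicts Lemma \ref{back}$(c)$. Hence $\ell=k-|I|\ge1$.

Since $\mathcal D\cF\to0$, inequality \eqref{key1} gives $\lim\tau\le C\lambda$ and $\lim J(v)\le J_0+\lambda$. For $i\notin I$, the bound $u\le-\frac12W_i\le-c/q_i$ on $\{|y_i|\le1\}$ passes to the limit. So $\min u_\infty\le-c/\lambda$. The bounds $\int u\ge\frac12v_-|M|$ and $\|u-v\|_1\le\varepsilon(\tau)$ pass to the limit as well. In particular, $u_\infty$ changes sign.
\end{proof}

\section{$k\to\infty$: Existence of sign-changing solutions}\label{S4}

In this section, we first estimate the interaction of bubbles on a curve. We then show that $\cF$ has a Palais--Smale sequence at a positive level not exceeding $C/\log k$.

\subsection{Estimates of the logarithmic term}
Fix a smooth triangulation of $M$ (cf. \cite{Wh}). Send its vertices to points of $\R^{2n}$ in general position, and extend affinely on each simplex. This gives a continuous map $\pi:M\to\R^{2n}$ that has rank $2n$ on each simplex of top dimension. A fibre of $\pi$ meets each such simplex in at most a segment. Hence, for $0<r\le1$, every fibre is covered by at most $C_1/r$ sets of $d_g$-diameter at most $r$.

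\begin{Lem}\label{log}
If $k$ is large and the distinct points $\xi_1,\dots,\xi_k$ lie in one fibre of $\pi$, then
\[
\sum_{i\ne j}K(\xi_j,\xi_i)\ge c\,k^2\log k .
\]
\end{Lem}
\begin{proof}
Let $\nu(r)$ be the number of ordered pairs $i\ne j$ with $d_g(\xi_i,\xi_j)\le r$. The covering and the Cauchy--Schwarz inequality give $\nu(r)\ge k^2r/C_1-k$. So $\nu(r)\ge k^2r/(2C_1)$ for $2C_1/k\le r\le1$. Since $K\ge cd^{-2n}\ge cd_g^{-n}\ge cd_g^{-1}$, we obtain
\[
\sum_{i\ne j}K(\xi_j,\xi_i)\ge c\int_0^1\frac{\nu(r)}{r^2}\,dr\ge c\,k^2\log\frac k{2C_1}.\qedhere
\]
\end{proof}

With $v_0$ as in Lemma \ref{back}, our test family is
\[
\mathcal C=\{\pp\in\cA_k:\ v=v_0,\quad q_1=\dots=q_k,\quad\pi(\xi_1)=\dots=\pi(\xi_k)\}.
\]
By \eqref{expand} and Lemma \ref{log},
\begin{equation}\label{upper}
\cF\le2\beta v_+\tau-c\,\tau^2\log k\le\frac{C_2}{\log k}=:\lambda_k\qquad\text{on }\mathcal C .
\end{equation}
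From now on, $k=2^b$ is so large that $2\lambda_k\le\min\{\kappa/4,\ \beta v_-\tau_0/4\}$.

\subsection{The linking structure}
Inside one simplex of top dimension, choose affine coordinates in which $\pi$ is, up to a constant, the projection of $\R^{2n+1}$ onto $\R^{2n}$. Label the bubbles by the words $\epsilon\in\{\pm1\}^b$. To each of the $k-1$ words $w$ of length less than $b$, attach a unit vector $x_w\in S^{2n}$. For a small $\rho>0$, put
\[
\xi_\epsilon=\rho\sum_{j=1}^b4^{-j}\epsilon_j\,x_{\epsilon_1\dots\epsilon_{j-1}} .
\]
These $k$ points are distinct, because $4^{-j}>\sum_{l>j}4^{-l}$. The coefficients of the $x_w$, viewed as functions of $\epsilon$, are multiples of the Haar functions. So they form a basis of
\[
\R^k_0=\Big\{a\in\R^k:\sum_\epsilon a_\epsilon=0\Big\}.
\]
Hence these configurations form a compact submanifold $\mathbb T\cong(S^{2n})^{k-1}$ of $M^k$.

Let $\mathfrak G$ be the group of automorphisms of the binary tree of words. It has order $2^{k-1}$ and acts by permuting the labels. It preserves $\mathbb T$: exchanging the two branches below $w$ replaces $x_w$ by $-x_w$ and permutes the vectors below $w$. The action is free, because the points are distinct. Define
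\[
\Sigma=\{\pp:\ v\in\cN\setminus\partial\cN,\quad\tau=\tau_1,\quad\xi\in\mathbb T\}.
\]
Here $\tau_1<\tau_0$ depends on $k$. We take it so small that $\Phi_i\le v_-$ on $\Sigma$ for all $i$, and that $\lambda_k':=\beta v_-\tau_1/4<\lambda_k$. By \eqref{expand},
\begin{equation}\label{lower}
H<1\quad\text{and}\quad\cF\ge\lambda_k'>0\qquad\text{on }\Sigma .
\end{equation}

Let $\mathfrak c$ be a chart of $\cN\setminus\partial\cN$ centred at $v_0$, with values in $\R^{\dim\cN}$. For $v$ in its domain, set
\[
\Xi(\pp)=\Big(\mathfrak c(v),\ \big(q_i-\tfrac\tau k\big)_i,\ \big(\pi(\xi_i)-\tfrac1k\textstyle\sum_j\pi(\xi_j)\big)_i\Big)\in V:=\R^{\dim\cN}\oplus\R^k_0\oplus(\R^k_0)^{2n}.
\]
This map is continuous and $\mathfrak G$-equivariant. Its zero set is $\mathcal C$, and $\dim V=\dim\Sigma$.

On $\Sigma$, the equation $\Xi=0$ means that $v=v_0$, that $q_i=\tau_1/k$, and that every $x_w$ is a pole of $S^{2n}$. There are $2^{k-1}$ such points. They are nondegenerate zeros, since the projection $S^{2n}\to\R^{2n}$ is a local diffeomorphism at the poles. As the action is free, they form exactly one orbit.

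\begin{Lem}\label{degree}
Let $h$ be a continuous $\mathfrak G$-equivariant map from an invariant open subset of $\Sigma\times[0,s_0]$ to $V$. Suppose that its zero set is compact and that $h(\cdot,0)=\Xi|_\Sigma$. Then $h(\cdot,s_0)$ has a zero.
\end{Lem}
\begin{proof}
The map $h$ descends to a homotopy of sections of the vector bundle $(\Sigma\times V)/\mathfrak G$ over $\Sigma/\mathfrak G$. The rank of this bundle equals the dimension of the base. At $s=0$ there is exactly one zero, and it is nondegenerate.

Suppose that there is no zero at $s=s_0$. Perturb the homotopy slightly near its compact zero set, keeping it fixed at $s=0$, so that it becomes smooth near its zeros and transverse to the zero section. The zero set is then a compact one-dimensional manifold with exactly one boundary point. This is impossible.
\end{proof}

\begin{Prop}\label{minmax}
There is a sequence in $\cA_k$ along which $|\nabla\cF|\to0$ and $\cF\to\lambda$, for some $\lambda\in[\lambda_k',\lambda_k]$.
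\end{Prop}
\begin{proof}
Suppose not. Then $|\nabla\cF|\ge2\eta>0$ on the set $\{\lambda_k'\le\cF\le\lambda_k,\ H\le4\}$. By a partition of unity and averaging over the labels, there is a smooth equivariant vector field $P$ with $|P|\le1$ and $P\cF\le0$ on $\cA_k$, and with $P\cF\le-\eta$ on this set.

\medskip
{\bf Step 1: The flow.} Put
\[
X=\sum_i\alpha_i\,q_i\partial_{q_i},\qquad\alpha_i=\big(1-\chi(\Phi_i/B)\big)+\big(1-\chi(\tau/\tau_0)\big)\ge0 .
\]
We have $X\cF\le0$ on $\{\cF\le2\lambda_k\}$. Indeed, the first part of $\alpha_i$ vanishes unless $\Phi_i\ge B$, and then \eqref{key2} applies. The second part vanishes unless $\tau\ge\tau_0$, and then \eqref{key1} gives $\mathcal D\cF\le4\lambda_k-\frac12\beta v_-\tau_0\le0$. Now define
\[
\mathcal Y=\chi(\cF/\lambda_k)\,\chi(H-2)\,\big(X+\chi(H-1)P\big).
\]
This field is bounded, locally Lipschitz and equivariant. It is supported in
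\[
\{H\le4,\ J(v)\le J_0+\kappa/2\}.
\]
This set avoids $\partial\cN$. It is complete in our metric, because $H\to\infty$ when two points collide while the weights stay bounded below. So $\mathcal Y$ generates an equivariant flow $\gamma_s$, $s\in\R$, on $\cA_k$, along which $\cF$ does not increase.

Where $H\ge3$, the field $\mathcal Y$ is a nonnegative multiple of $X$. It then fixes the points and decreases no weight, so it does not decrease $H$. Therefore the open set
\[
\mathcal O=\{\cF<\lambda_k'\}\cup\{H>3\}
\]
is forward invariant. By \eqref{lower}, it does not meet $\Sigma$.

\medskip
{\bf Step 2: Every trajectory starting in $\mathcal C$ enters $\mathcal O$.} Otherwise, by \eqref{upper}, some trajectory stays in $\{\lambda_k'\le\cF\le\lambda_k,\ H\le3\}$ for all $s\ge0$. Along it, $\frac d{ds}\cF\le-\eta\chi(H-1)$. Hence
\[
\int_0^\infty\chi(H-1)\,ds<\infty .
\]
In particular, $H\ge2$ outside a set of times of finite measure, and $\sum_i\alpha_i\ge1$ whenever $H\ge2$. But
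\[
\frac d{ds}\sum_i\log q_i\ge\sum_i\alpha_i-\sqrt k\,\chi(H-1).
\]
So $\sum_i\log q_i\to+\infty$, which contradicts $\tau\le3\tau_0$.

\medskip
{\bf Step 3: The contradiction.} On $\mathcal C\setminus\mathcal O$ we have $H\le3$. By \eqref{upper}, we also have $q_i=\tau/k\ge\lambda_k'/(2\beta v_+k)$ there. So $\mathcal C\setminus\mathcal O$ is compact. Since $\mathcal O$ is open and forward invariant, Step 2 gives $s_0>0$ with $\gamma_{s_0}(\mathcal C)\subset\mathcal O$.

Put $h(\pp,s)=\Xi(\gamma_{-s}\pp)$ on the open subset of $\Sigma\times[0,s_0]$ where this is defined. If $h(\pp,s)=0$, then $\pp=\gamma_s\pp'$ with $\pp'\in\mathcal C$. Since $\pp\notin\mathcal O$, we have $\pp'\notin\mathcal O$. So the zero set of $h$ is
\[
\{(\gamma_s\pp',s):\ \pp'\in\mathcal C\setminus\mathcal O,\quad0\le s\le s_0,\quad\gamma_s\pp'\in\Sigma\}.
\]
It is compact, because the trajectories stay in $\{J(v)\le J_0+\kappa/2\}$, and $\Sigma$ meets that set in a relatively closed subset. By Lemma \ref{degree}, $\gamma_{s_0}(\mathcal C)$ meets $\Sigma$. This contradicts $\mathcal O\cap\Sigma=\emptyset$.
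\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Propositions \ref{minmax} and \ref{PS} with $k=2^j$ and $j$ large. We obtain sign-changing solutions $u_j$ and integers $\ell_j\ge1$ with
\[
0<J(u_j)-J_0-\ell_j\sigma\le\frac{C_2}{j\log2},\qquad\min_Mu_j\le-cj .
\]
We also obtain $v_j\in\cN$ with $J(v_j)\to J_0$ and $\|u_j-v_j\|_1\to0$. A subsequence of $v_j$ converges to some $v_*\in\cN$ with $J(v_*)=J_0$. By Lemma \ref{back}$(c)$, $v_*$ is a positive solution. Finally, the distance from $J(u_j)$ to $J_0+\sigma\mathbb Z$ is positive for large $j$ and tends to zero. So these energies take infinitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $M$ is CR equivalent to $\Sn$, the result is Proposition B. Otherwise, Proposition A gives (A) in each of the four cases, and Theorem \ref{thm1} applies.
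\end{proof}

\section{Appendix}
In this section, we prove two standard facts that were used in Section \ref{S2}.

\subsection{Compactness of the minimizers}
\begin{Lem}\label{cpt}
If $0<Y(M)<Y(\Sn)$, then the set $\mathcal K$ of positive solutions with energy $Y(M)^{Q/2}/Q$ is compact in $C(M)$.
\end{Lem}
\begin{proof}
We follow the blow-up argument of \cite{JL1}. Suppose that $v_j\in\mathcal K$ and $v_j(\xi_j)=\max v_j=\mu_j^{-n}\to\infty$. In normal coordinates of $\theta$ at $\xi_j$, dilated by $\mu_j$, a subsequence of $\mu_j^nv_j$ converges locally uniformly. The limit $w\ge0$ satisfies
\[
L_0w=w^p\ \text{ on }\Hn,\qquad w(0)=1,\qquad\int w^{p+1}\le Y(M)^{Q/2}.
\]
Test the equation with $\chi(|y|/\rho)^2w$, apply the sharp Sobolev inequality on $\Hn$, and let $\rho\to\infty$. This gives $\int w^{p+1}\ge Y(\Sn)^{Q/2}$, a contradiction.

So $\mathcal K$ is bounded, and it is equicontinuous by \eqref{green}. A uniform limit of its elements is a nonnegative solution with the same energy. It is positive by the strong maximum principle.
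\end{proof}

\subsection{The contact forms $\theta_\xi$}
\begin{Lem}\label{forms}
There is a smooth positive function $(\xi,x)\mapsto\Lambda_\xi(x)$, with $\Lambda_\xi(\xi)=1$, such that the Webster scalar curvature of $\theta_\xi=\Lambda_\xi^{2/n}\theta$ vanishes at $\xi$. If $M$ is spherical, $\theta_\xi$ can be chosen flat on a ball of fixed radius around $\xi$.
\end{Lem}
\begin{proof}
Let $\varphi$ be a smooth function on $M\times M$ that equals $d_g^2$ near the diagonal. Then $\Delta_b\varphi(\xi,\cdot)>0$ at $\xi$. Put $\Lambda_\xi=\exp(a(\xi)\varphi(\xi,\cdot))$. The scalar curvature of $\theta_\xi$ at $\xi$ equals $L\Lambda_\xi(\xi)$. It vanishes for exactly one value of $a(\xi)$, and this value is smooth in $\xi$.

Now let $M$ be spherical. Take a local CR equivalence with $\Hn$ that sends $\xi$ to the origin, and let $\Theta$ be the standard contact form. Local CR automorphisms of $\Hn$ are fractional linear (cf. \cite{CM}). Hence the germs of flat contact forms at the origin are
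\[
r\,\big|1-2i\langle z,a\rangle-(s+i|a|^2)(t+i|z|^2)\big|^{-2}\,\Theta,\qquad r>0,\quad a\in\mathbb C^n,\quad s\in\R .
\]
The parameters $(r,a,s)$ correspond diffeomorphically to the $1$-jet of the factor at the origin. So exactly one flat germ satisfies $\Lambda_\xi(\xi)=1$ and $d\Lambda_\xi(\xi)=0$, and it depends smoothly on $\xi$. We extend $\log\Lambda_\xi$ to $M$ with a cut-off function.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} B. Ammann and E. Humbert, The second Yamabe invariant, J. Funct. Anal. 235 (2006).
\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
\bibitem{Br} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, J. Differential Geom. 69 (2005).
\bibitem{CLZ} H. Chen, X. Liao and M. Zhang, Dirichlet problem for a class of nonlinear degenerate elliptic operators with critical growth and logarithmic perturbation, arXiv preprint, May 2024.
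\bibitem{Ch} J.-H. Cheng, Positive mass theorem and the Yamabe equation on CR manifolds, arXiv:2606.19801.
\bibitem{CCY} J.-H. Cheng, H.-L. Chiu and P. Yang, Uniformization of spherical CR manifolds, Adv. Math. 255 (2014).
\bibitem{CMY} J.-H. Cheng, A. Malchiodi and P. Yang, A positive mass theorem in three dimensional Cauchy--Riemann geometry, Adv. Math. 308 (2017).
\bibitem{CM} S.-S. Chern and J. Moser, Real hypersurfaces in complex manifolds, Acta Math. 133 (1974).
\bibitem{CF} M. Clapp and J. C. Fern\'andez, Multiplicity of nodal solutions to the Yamabe problem, Calc. Var. Partial Differential Equations 56 (2017).
\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, Large energy entire solutions for the Yamabe equation, J. Differential Equations 251 (2011).
\bibitem{Di} W. Ding, On a conformally invariant elliptic equation on $\R^n$, Comm. Math. Phys. 107 (1986).
\bibitem{FS} G. B. Folland and E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, Comm. Pure Appl. Math. 27 (1974).
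\bibitem{Ga} N. Gamara, The CR Yamabe conjecture: the case $n=1$, J. Eur. Math. Soc. 3 (2001).
\bibitem{GY} N. Gamara and R. Yacoub, CR Yamabe conjecture: the conformally flat case, Pacific J. Math. 201 (2001).
\bibitem{Gr} M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. 13 (2003).
\bibitem{JL1} D. Jerison and J. M. Lee, The Yamabe problem on CR manifolds, J. Differential Geom. 25 (1987).
\bibitem{JL2} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988).
\bibitem{JL3} D. Jerison and J. M. Lee, Intrinsic CR normal coordinates and the CR Yamabe problem, J. Differential Geom. 29 (1989).
\bibitem{Kr} A. Krist\'aly, Nodal solutions for the fractional Yamabe problem on Heisenberg groups, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).
\bibitem{MM} A. Maalaoui and V. Martino, Changing-sign solutions for the CR-Yamabe equation, Differential Integral Equations 25 (2012).
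\bibitem{MMT} A. Maalaoui, V. Martino and G. Tralli, Complex group actions on the sphere and sign changing solutions for the CR-Yamabe equation, J. Math. Anal. Appl. 431 (2015).
\bibitem{MU} A. Malchiodi and F. Uguzzoni, A perturbation result for the Webster scalar curvature problem on the CR sphere, J. Math. Pures Appl. 81 (2002).
\bibitem{PV} B. Premoselli and J. V\'etois, Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in low dimensions, J. Differential Geom., to appear, arXiv:2408.07823.
\bibitem{SC} A. S\'anchez-Calle, Fundamental solutions and geometry of the sum of squares of vector fields, Invent. Math. 78 (1984).
\bibitem{SS} J. Sou\v cek and V. Sou\v cek, Morse--Sard theorem for real-analytic functions, Comment. Math. Univ. Carolinae 13 (1972).
\bibitem{Ta} Y. Takeuchi, Nonnegativity of the CR Paneitz operator for embeddable CR manifolds, Duke Math. J. 169 (2020).
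\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, J. Funct. Anal. 258 (2010).
\bibitem{Wh} J. H. C. Whitehead, On $C^1$-complexes, Ann. of Math. 41 (1940).
\end{thebibliography}
\end{document}
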